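# The Łoś conjecture without the axiom of choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in ZF, which countable first-order theories are categorical in an uncountable aleph, and prove that categoricity in one uncountable aleph implies categoricity in all. The answer is not the classical one. The Morley–Baldwin–Lachlan characterization, published by Shelah as a theorem of ZF, is in fact equivalent to the existence of an uncountable well-orderable set of reals. We also determine the stable theories that can be categorical in an uncountable reasonable power, and prove Morley's theorem for Borel models.

## 1. Introduction

Throughout, $T$ is a complete theory with infinite models in a countable language, coded as a set of integers. We write $\aleph_1\le 2^{\aleph_0}$ for "there is an $\omega_1$-sequence of distinct reals". This fails in the Feferman–Levy model, in Solovay's model, and under determinacy. In ZF, stability-theoretic properties of $T$ are evaluated in $L[T]$.

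A stable theory is *unidimensional* if any two non-algebraic stationary types are non-orthogonal. Call $T$ *classically categorical* if it is $\omega$-stable and unidimensional, or equivalently, $\omega$-stable without Vaughtian pairs.

**Previous results.** In ZFC, $T$ is categorical in one uncountable cardinal iff it is categorical in all of them (Morley [Mo]), iff it is classically categorical (Baldwin–Lachlan [BL]). Shelah [Sh2, Theorem 1.1] proved the same in ZF + $\aleph_1\le2^{\aleph_0}$. In ZF alone, he showed that categoricity in an uncountable aleph implies unidimensionality [Sh2, 2.6, 2.11].

The main theorem of [Sh2] (Theorems 0.2 and 2.1) asserts that the classical characterization holds in ZF, and derives the Łoś conjecture from it. This assertion is incorrect.

**Theorem 1 (ZF).** There is a countable theory $T_0$ that is not $\omega$-stable and that, if $\aleph_1\not\le 2^{\aleph_0}$, is categorical in every uncountable aleph.

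So the classical characterization is equivalent over ZF to $\aleph_1\le2^{\aleph_0}$. The choiceless Łoś conjecture therefore needs a new proof, and a new class of theories.

**Definition.** $T$ is *potentially categorical* if

- **(P1)** $T$ is stable and unidimensional, and
- **(P2)** every model of $T$ containing an infinite indiscernible set is $\omega$-saturated.

Our main result is the following.

**Theorem 2 (ZF).** If $T$ is categorical in one uncountable aleph, then it is categorical in all of them. The theories with this property are exactly

- the classically categorical ones, if $\aleph_1\le2^{\aleph_0}$;
- the potentially categorical ones, if $\aleph_1\not\le2^{\aleph_0}$.

The first case is Shelah's. The second is new.

An infinite set $X$ has *reasonable power* if it is linearly orderable and $|X\times X|=|X|$. These are the powers in which every $T$ has a model ([Fr]; [Sh2, §7]). Shelah asked which theories can be categorical in an uncountable reasonable power [Sh2, Question 7.4(2)]. Marker [Ma] asked whether Morley's theorem holds for Borel models.

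**Theorem 3.**

1. (ZF) A stable theory that is categorical in an uncountable reasonable power is potentially categorical.
2. (ZF) A theory that is categorical in the power $2^{\aleph_0}$ is classically categorical.
3. (ZFC) $T$ is $\aleph_1$-categorical iff all its uncountable Borel models are isomorphic.

Part 1 and Theorem 2 answer Shelah's question for stable theories. For unstable theories it remains open, except for alephs and the continuum. Part 3 answers Marker's question; I know of no earlier answer.

**Method and credits.** The main difficulty is to build isomorphisms between uncountable models without the prime models that $\omega$-stability provides. Section 4 does this by an argument in the style of Shelah's excellence. Its key step adapts a commutator trick of Bays, Hart, Hyttinen, Kesälä and Kirby [BHHKK]. Section 5 uses independent systems of locally atomic models, as do [HS] and [Ha]. No result of [Sh2] is used without proof. Shelah mentions earlier versions of [Sh2] with a different argument, which I have not seen.

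## 2. The counterexample

*Proof of Theorem 1.* Take the $\mathbb F_2$-vector space with basis $(e_n)_{n<\omega}$, with a predicate $H_n$ for the span of $\{e_i:i\ge n\}$. Let $T_0$ be its theory. In every model, $H_0$ is the whole space and $H_{n+1}$ is a subspace of index 2 in $H_n$. The types
$$\Big\{\,x-\sum_{i<n}\eta(i)e_i\in H_n : n<\omega\Big\},\qquad \eta\in2^\omega, \tag{1}$$
are consistent and pairwise contradictory. So $T_0$ is not $\omega$-stable.

Assume $\aleph_1\not\le2^{\aleph_0}$. Let $M\models T_0$ have as its universe an uncountable aleph $\lambda$. All choices below use the well-ordering of $M$.

Pick $e_n\in H_n\setminus H_{n+1}$ in $M$. Each $x\in M$ realizes (1) for a unique $\eta$. The map $x\mapsto\eta$ is linear, with kernel $H_\infty=\bigcap_nH_n$. Write $M=D\oplus H_\infty$. Then $D$ is well-orderable and injects into $2^\omega$, so $D$ is countable.

For nonzero $x\in D$, let $v(x)$ be the largest $n$ with $x\in H_n$. We build a basis of $D$ on which $v$ is injective. Suppose finitely many basis vectors have been chosen, with span $F$. Let $x$ be the first element of $D\setminus F$ in a fixed $\omega$-enumeration of $D$. Choose $y\in x+F$ with $v(y)$ maximal. If $v(y)=v(d)$ for an earlier basis vector $d$, then $v(y+d)>v(y)$, a contradiction. So we may add $y$ to the basis.

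The value of a nonzero vector is the least value of a basis vector occurring in it, and every $n$ is a value on $D$. So the basis can be listed as $(d_n)_{n<\omega}$ with $v(d_n)=n$, and
$$H_n=\langle d_i:i\ge n\rangle\oplus H_\infty .$$
Since $H_\infty$ has a basis of size $\lambda$, this determines $M$ up to isomorphism. ∎

The gap in [Sh2] is in the last step of the proof of its Theorem 2.1. It has been shown there that every model whose size is an uncountable aleph of $V$ is $\omega$-saturated. Kueker's conjecture for superstable theories [Bu] is then applied in an inner model. But its hypothesis concerns all models that are uncountable *in the inner model*, and some of these are countable in $V$. For $T_0$, the inner model's $\mathbb F_2^{\,\omega}$ has $H_\infty=0$, so it is not $\omega$-saturated.

## 3. Preliminaries

In this section and the next we work in ZFC, inside a monster model of a stable $T$. We use the forking calculus freely ([Sh1]; [Pi, Chapter 1]) and write $\downarrow$ for independence. For a stationary type $q$, the type of $n$ independent realizations is $q^{(n)}$.

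A type $q\in S(A)$ is *$\ell$-isolated* if, for each formula $\delta(x,y)$, some formula in $q$ implies $q{\restriction}\delta$. A set is *$\ell$-atomic* over $A$ if all its finite tuples have $\ell$-isolated types over $A$.

We use the following standard facts.

- **(F1)** A stable unidimensional theory is superstable [Hr].
- **(F2)** Types $q_1,q_2$ over a model $N$ are orthogonal iff $q_1^{(n)}(\bar x)\cup q_2^{(n)}(\bar y)$ is complete for every $n$. If $N$ is $\aleph_1$-saturated, $n=1$ suffices.
- **(F3)** There is a minimal type, that is, a stationary type of $U$-rank 1. Two stationary types that are non-orthogonal to the same minimal type are non-orthogonal to each other.
- **(F4)** Over any set $A$, the $\ell$-isolated types are dense and there is an $\ell$-atomic model, which can be taken countable if $A$ is countable ([La]; [Sh1, IV]).
- **(F5)** Every model of size $>2^{\aleph_0}$ contains an infinite indiscernible set. If $T$ is superstable, $J$ is an infinite indiscernible set with global average type $r$, and $B$ is finite, then, for all $n$, any $n$ distinct elements of a suitable cofinite subset of $J$ realize $r^{(n)}{\restriction}B$.

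Write $A\subseteq_{TV}B$ if $A\subseteq B$ and every formula over $A$ satisfied by a tuple from $B$ is satisfied by a tuple from $A$. Nonforking types over a model are finitely satisfiable in it. So if $N\subseteq A$ is a model and $D\downarrow_NA$, then $A\subseteq_{TV}AD$.

**Lemma 3.1.**

(a) If $A\subseteq_{TV}B$, every type over $A$ has a unique nonforking extension to $B$.

(b) If $A\subseteq_{TV}B$, every $\ell$-isolated type over $A$ has a unique extension to $B$, and this extension is $\ell$-isolated.

(c) Let $N\subseteq A$ be a model and let $C$ be $\ell$-atomic over $A$. If $d\downarrow_NA$, then $d\downarrow_NAC$.

*Proof.* (a) The set of $b$ such that the global nonforking extensions disagree on $\delta(x,b)$ is $A$-definable. It has no point in $A$, so it has none in $B$.

(b) If a formula $\theta(x)$ over $A$ decides $\delta(x,b)$ for every $b$ in $A$, then it does so for every $b$ in $B$.

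(c) We have $A\subseteq_{TV}Ad$. So $C\downarrow_Ad$ by (b), and transitivity applies. ∎

**Absoluteness.** Stability is an arithmetical property of $T$. A failure of $\omega$-stability, of unidimensionality or of (P2) is witnessed over a countable model, and is a $\Sigma^1_1$ property of $T$. For unidimensionality this uses (F2). So each of these properties has the same truth value in all inner models of ZFC containing $T$, and in their forcing extensions.

## 4. Uniqueness of models

**Theorem 4.1 (ZFC).** Let $T$ be potentially categorical. Let $M,M'$ be $\omega$-saturated models of the same uncountable cardinality, each realizing only countably many strong 1-types over each finite subset. Then $M\cong M'$.

By (F1), $T$ is superstable. So there is a weakly minimal formula $\varphi(x,b)$, that is, one of $R^\infty$-rank 1. After adding one realization of $\varphi$ to $b$, we get a non-algebraic stationary type $p\in S_1(b)$ containing $\varphi$. Both $M$ and $M'$ realize $\operatorname{tp}(b)$, and all the hypotheses survive naming $b$. So **we assume that $\varphi$ and $p$ are over $\emptyset$**.

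A non-algebraic type containing $\varphi$ does not fork over $\emptyset$, and $\operatorname{acl}$ satisfies exchange on $\varphi$.

**Lemma 4.2.**

(a) If $N\preceq N'$ and $\varphi(N')\subseteq N$, then $N=N'$.

(b) Suppose $N$ is a model, $A\subseteq N$, $\varphi(N)\subseteq\operatorname{acl}(A)$, and the isolated types are dense in every $S_n(A)$. Then $N$ is atomic over $A$.

*Proof.* (a) Suppose $N\neq N'$. We may assume that the pair $(N',N)$ is $\aleph_1$-saturated. Take $c\in N'\setminus N$. By (P1) and (F2), some $a\models p|N$ forks with $c$ over $N$. Then $a\in\operatorname{acl}(Nc)$, so $a\in\varphi(N')\setminus N$, a contradiction.

(b) Let $c$ be a tuple in $N$. By closing off, find a countable $N_0\preceq N$ containing $c$ such that, with $A_0=A\cap N_0$:

- $\varphi(N_0)\subseteq\operatorname{acl}(A_0)$;
- every consistent formula over $A_0$ is implied by a formula over $A_0$ that isolates a complete type over $A$.

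There is then an atomic prime model over $A_0$, which we may take inside $N_0$. It contains $\varphi(N_0)$, so it equals $N_0$ by (a). Hence $\operatorname{tp}(c/A_0)$ is isolated. By the second condition, so is $\operatorname{tp}(c/A)$. ∎

**Definition.** A sequence of sets $(P_0,\dots,P_k)$ is *nested* if $P_0$ is an infinite independent set of realizations of $p$ and, for $1\le j\le k$:

- $P_j$ is a model;
- every formula $\theta(\bar x_0,\dots,\bar x_{j-1})$ over $P_j$ that has a solution with each $\bar x_i$ in $P_i$ has one with each $\bar x_i$ in $P_i\cap P_j$.

The sequence is *saturated* if $(N,P_0,\dots,P_k)$ is $\aleph_1$-saturated for some model $N$ containing all the $P_j$.

Nestedness is a first-order property of $(N,P_0,\dots,P_k)$. So every nested sequence has a saturated nested elementary extension.

**Lemma 4.3.** Let $A$ be the union of a saturated nested sequence $(P_0,\dots,P_k)$, and let $c$ be a finite tuple. There is a finite $F\subseteq A$ such that $\operatorname{tp}(c/A)$ is the unique nonforking extension of $\operatorname{tp}(c/F)$ to $A$.

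*Proof.* The conclusion persists when $F$ is enlarged inside $A$. We use induction on $k$.

If $k=0$, choose a finite $F\subseteq P_0$ with $c\downarrow_FP_0$. Since $\operatorname{tp}(P_0\setminus F/F)$ is stationary, this $F$ works.

Let $k>0$. Put $N=P_k$ and $A'=P_0\cup\dots\cup P_{k-1}$. Choose finite $B\subseteq N$ and $D_0\subseteq A'$ with $c\downarrow_{BD_0}A$, and put
$$K^+=\operatorname{acl}^{eq}\big(B\cup(A'\cap N)\big).$$

*Step 1: countably many parameters suffice.* Let $\Omega$ be the space of nonforking extensions of $\operatorname{tp}(c/BD_0)$ to $A'K^+$. It is a continuous image of a closed set of strong types over a finite set, so it has only countably many clopen subsets. Hence there are countable sets $E\subseteq A'$ and $C\subseteq A'\cap N$ such that distinct members of $\Omega$ already differ over $EK$, where $K=\operatorname{acl}^{eq}(BC)$.

*Step 2: there is an automorphism $\pi$ of the monster model that fixes $K$ pointwise and has $\pi(E)\subseteq A'$ and $\pi(c)\in N$.* Take a countable $C'\subseteq N$ with $K\subseteq\operatorname{dcl}^{eq}(C')$. For each $e\in E$, fix $i(e)<k$ with $e\in P_{i(e)}$. Consider the conditions
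$$((x_e)_{e\in E},y)\models\operatorname{tp}(E,c/C'),\qquad x_e\in P_{i(e)},\qquad y\in N.$$
They are finitely satisfiable. Indeed, given $\theta(\bar x,y)$ in this type, apply nestedness to $\exists y\,\theta$, and then choose $y$ in the model $N$. By saturation the conditions are realized, which gives $\pi$.

*Step 3: the choice of $F$.* Put $c'=\pi(c)$. By induction there is a finite $D$, with $D_0\subseteq D\subseteq A'$, such that $\operatorname{tp}(cc'B/A')$ is the unique nonforking extension of $\operatorname{tp}(cc'B/D)$ to $A'$. Let $F=BDc'$. Then $c\downarrow_FA$.

Suppose $c^*\equiv_Fc$ and $c^*\downarrow_FA$. We must show $c^*\equiv_Ac$. Transitivity gives $c^*\downarrow_{BD_0}A$ and $c^*c'B\downarrow_DA'$. By the choice of $D$, there is an automorphism $\sigma$ that fixes $A'Bc'$ pointwise and sends $c$ to $c^*$. It maps $K$ onto itself. Consider
$$\eta=\sigma\pi^{-1}\sigma^{-1}\pi .$$

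- It fixes $E$ pointwise, because $\sigma$ fixes both $E$ and $\pi(E)$ pointwise.
- It fixes $K$ pointwise, because $\pi$ does and $\sigma(K)=K$.
- It sends $c$ to $c^*$, because $\sigma$ fixes $\pi(c)$.

So $c^*\equiv_{EK}c$. By Step 1, $c^*\equiv_{A'K^+}c$.

By nestedness, $\operatorname{tp}(A'/N)$ is finitely satisfiable in $A'\cap N$. So $A'\downarrow_{K^+}N$, and therefore $cA'\downarrow_{K^+}N$ and $c^*A'\downarrow_{K^+}N$. Types over $K^+$ are stationary, so $cA'\equiv_Nc^*A'$. That is, $c\equiv_Ac^*$. ∎

**Lemma 4.4.** Let $A$ be the union of a nested sequence $(P_0,\dots,P_k)$ with $k\ge1$. Then the isolated types are dense in every $S_n(A)$.

*Proof.* First suppose that the sequence is saturated. Given a consistent formula over $A$, choose a consistent formula $\psi$ over $A$ that implies it and has least $R^\infty$-rank. No complete type over $A$ containing $\psi$ forks over the parameters of $\psi$.

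Let $c\models\psi$. Take $F$ as in Lemma 4.3, containing the parameters of $\psi$. Then $\operatorname{tp}(c/F)\vdash\operatorname{tp}(c/A)$.

Let $J\subseteq P_0$ be countably infinite. By (P2), every model containing $FJ$ realizes $\operatorname{tp}(c/F)$. By the omitting types theorem, some consistent formula over $FJ$ implies $\operatorname{tp}(c/F)$. This formula isolates $\operatorname{tp}(c/A)$.

In general, take a saturated elementary extension $(P_0^*,\dots,P_k^*)$, with union $A^*$. Then $A\subseteq_{TV}A^*$. By (F4), it suffices to show that every $\ell$-isolated $q\in S_n(A)$ is isolated.

Let $c\models q$. By Lemma 3.1(b), $q\vdash\operatorname{tp}(c/A^*)$, and the latter type is $\ell$-isolated. Let $N$ be an $\ell$-atomic model over $A^*c$.

Suppose $d\in\varphi(N)\setminus\operatorname{acl}(A^*)$. Then $d\downarrow_{P_1^*}A^*$. Two applications of Lemma 3.1(c) give $d\downarrow_{P_1^*}N$, so $d\in P_1^*$, a contradiction. Thus $\varphi(N)\subseteq\operatorname{acl}(A^*)$.

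By the saturated case and Lemma 4.2(b), some formula $\theta$ isolates $\operatorname{tp}(c/A^*)$. By compactness a single formula of $q$ implies $\theta$, and that formula isolates $q$. ∎

*Proof of Theorem 4.1.* Choose a countable $M_0\preceq M$ that contains an infinite Morley sequence $I_0$ of $p$ and a representative of each strong type realized in $\varphi(M)$. By (P2), $M_0$ is saturated. Let $I$ be a maximal subset of $p(M)$ that is algebraically independent over $M_0$.

**Claim 1.** $\varphi(M)\subseteq\operatorname{acl}(M_0I)$.

Suppose $a\in\varphi(M)\setminus\operatorname{acl}(M_0I)$. Take $a_0\in M_0$ with the same strong type as $a$. Then $q=\operatorname{tp}(a/a_0)$ is stationary. By (P1), there is a finite tuple $d$ containing $a_0$ over which some realizations of $q|d$ and $p|d$ are interalgebraic. Since $M_0$ is saturated, we may move $d$ into $M_0$ by an automorphism fixing $a_0$.

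Now $a\models q|d$, so $a$ is interalgebraic over $d$ with some $a'\models p$. Then $a'\in p(M)\setminus\operatorname{acl}(M_0I)$. This contradicts the maximality of $I$ and proves Claim 1.

Put $P_0=I_0\cup I$ and $P_1=M_0$. The pair $(P_0,P_1)$ is nested: by (F5), any formula over $M_0$ satisfied by elements of $I$ is satisfied by elements of $I_0$.

Recall that a set is *constructible* over $A$ if it can be well-ordered so that each element has isolated type over $A$ and its predecessors.

**Claim 2.** Let $(P_0,\dots,P_k,N)$, with $k\geq 1$, be a nested sequence of subsets of $M$ beginning with this pair. Then $N$ is constructible over $A=P_0\cup\dots\cup P_k$.

We use induction on $|N|$, for all $k$ at once. By Claim 1 and Lemmas 4.4 and 4.2(b), $M$ is atomic over $A$. So if $N$ is countable, any $\omega$-enumeration of $N$ is a construction.

If $N$ is uncountable, write it as the union of a continuous chain of smaller elementary substructures $N_\alpha$ of $(N,P_0\cap N,\dots,P_k\cap N)$. Each $(P_0,\dots,P_k,N_\alpha)$ is nested, by elementarity. So is $(P_0,\dots,P_k,N_\alpha,N_{\alpha+1})$, since entries from $N_\alpha$ can be treated as parameters from $N_{\alpha+1}$. By induction, $N_0$ is constructible over $A$, and $N_{\alpha+1}$ is constructible over $AN_\alpha$. Concatenating these constructions proves Claim 2.

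Apply Claim 2 to $(P_0,P_1,M)$. It shows that $M$ is constructible over $M_0I$. Also $|I|=|M|$, by Claim 1 and Lemma 4.2(a).

Choose $M_0'$ and $I'$ in $M'$ in the same way. An isomorphism $M_0\to M_0'$ and a bijection $I\to I'$ together form an elementary map. This map extends along the construction to an elementary embedding $M\to M'$. The image contains $\varphi(M')$ by Claim 1, so it is all of $M'$ by Lemma 4.2(a). ∎

## 5. Non-isomorphic models

### Templates

Let $T$ be stable. We work in ZFC through Lemma 5.2.

Consider countable models $M_u$, indexed by a family of finite sets that is closed under subsets, with $M_v\subseteq M_u$ whenever $v\subseteq u$. Put
$$A_u=\bigcup_{v\subsetneq u}M_v,\qquad B_u=\bigcup_{v\not\supseteq u}M_v .$$
The system is *independent* if $M_u\downarrow_{A_u}B_u$ for all $u\ne\emptyset$. It then satisfies $M_u\downarrow_{M_{u\cap v}}M_v$. We use [Sh1, XII.2.3]:

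- **(F6)** A system is independent if, in some enumeration that lists subsets first, each $M_u$ is independent over $A_u$ from the earlier models. In an independent system, $A_u\subseteq_{TV}B_u$ for all $u\neq\emptyset$.

Let $\bar m_u$ enumerate $M_u\setminus A_u$ without repetition, in length at most $\omega$. Let $r_u$ be the type of $(\bar m_v)_{v\subseteq u}$.

**Lemma 5.1.** In an independent system the tuples $\bar m_u$ are pairwise disjoint, and the type of the whole system is determined by the types $r_u$. If $u$ is a new index whose proper subsets are all present, the system extends to $u$, with $M_u$ a copy over $A_u$ of any given countable model containing $A_u$.

*Proof.* An element of $M_u\cap B_u$ is algebraic over $A_u$, so it lies in $A_u$ because $A_u\subseteq_{TV}B_u$. This gives disjointness. The second assertion follows by induction from (F6) and Lemma 3.1(a). For the last, take the copy independent from the old system over $A_u$, and use (F6). ∎

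A *template* is an independent system indexed by all finite $u\subseteq\mathbb Q$, such that $M_{\{t\}}\neq M_\emptyset$ and $r_u$ depends only on $|u|$. Here sets of the same size are identified by their order. By Lemma 5.1, we can build a template by recursion on $n$, freely choosing at stage $n$ one countable model over $A_{\{1,\dots,n\}}$.

For $H\subseteq\mathbb Q$, put $M(H)=\bigcup_{u\subseteq H}M_u$.

Let $N$ be a countable model and let $r$ be a non-algebraic type of a finite tuple over $N$. An *$r$-template* is a template in which:

- $M_\emptyset=N$;
- $M_{\{t\}}$ is an $\ell$-atomic model over $Na_t$, where $a_t\models r$;
- $M_u$ is $\ell$-atomic over $A_u$ whenever $|u|\ge2$.

One exists by (F4).

**Lemma 5.2.** In an $r$-template, let $H\subseteq\mathbb Q$ and $\bar a=(a_t)_{t\notin H}$. Then $\bar a$ is a Morley sequence of $r$ over $M(H)$. Every tuple from $M(\mathbb Q)$ that is not contained in $M(H)$ forks with $\bar a$ over $M(H)$.

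*Proof.* The first assertion follows from $M_{\{t\}}\downarrow_NM(\mathbb Q\setminus\{t\})$.

Suppose $c\downarrow_{M(H)}\bar a$. Starting with $M(H)\cup\bar a$, add the models $M_u$, for $u\not\subseteq H$, one at a time, smaller sets $u$ first. Let $C$ be the set built before $M_u$ is added.

If $u=\{t\}$, then $Na_t\subseteq_{TV}C$, by independence over $N$. If $|u|\ge2$, then $A_u\subseteq C\subseteq B_u$, so $A_u\subseteq_{TV}C$. In both cases $M_u$ is $\ell$-atomic over $C$, by Lemma 3.1(b).

By Lemma 3.1(c) and induction, $c\downarrow_{M(H)}M(\mathbb Q)$. So if $c$ lies in $M(\mathbb Q)$, it lies in $M(H)$. ∎

### Stable theories

From now on we work in ZF, with templates taken from $L[T]$.

A template gives a model $M(X)$ for every linear order $X$. Its elements are the pairs $(u,i)$, where $u\subseteq X$ is finite and $i$ is a position in $\bar m_{\{1,\dots,|u|\}}$. We call $u$ the *support* of $(u,i)$. The type of finitely many elements is read off from the template, using any order-embedding of the union of their supports into $\mathbb Q$. This is well defined by Lemma 5.1.

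Thus $M(X)$ is a directed elementary union of copies of the models $M_u$, so $M(X)\models T$. If $X$ has reasonable power, then $|X|\le|M(X)|\le|X^{<\omega}\times\omega|=|X|$.

**Lemma 5.3.** $M(X)$ realizes only countably many types over each countable subset.

*Proof.* The subset lies in $M(H)$ for some countable $H\subseteq X$. No choice is needed for this, since supports are linearly ordered. The type of $(u,i)$ over $M(H)$ is the nonforking extension of its type over $M_{u\cap H}$. So it is determined by $i$, $|u|$, $u\cap H$, and the position of $u\cap H$ within $u$. ∎

**Proposition 5.4.** Suppose $T$ is stable but not potentially categorical. There are two templates in $L[T]$ such that $M^1(X)\not\cong M^2(X)$ for every uncountable linear order $X$.

*Proof.* We distinguish three cases in $L[T]$.

*Case 1: there are uncountably many types over $\emptyset$.* Let $M^1$ be any template. Choose a type omitted in the countable model $M^1(\mathbb Q)$. It is omitted in every $M^1(X)$. Let $M^2_\emptyset$ realize it.

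*Case 2: $T$ is not unidimensional.* Choose a countable model $N$ with orthogonal non-algebraic types $q_1,q_2$ and a minimal type $p$ over it. Let $M^1$ be a $p$-template and $M^2$ a $(q_1\otimes q_2)$-template. Suppose $f:M^1(X)\to M^2(X)$ is an isomorphism.

Call $H\subseteq X$ *closed* if $f$ maps $M^1(H)$ onto $M^2(H)$. This means that $H$ is closed under a countable, explicitly listed family of finitary partial operations: those sending $u$ to the $j$-th point of the support of $f^{\pm1}(u,i)$. So the closure of a finite set is countable.

Let $H$ be the closure of $\emptyset$. Pick $x\in X\setminus H$, and let $H'$ be the closure of $\{x\}$. Embedding $H'$ in $\mathbb Q$, we obtain sets $H\subsetneq H'\subseteq\mathbb Q$ with
$$(M^1(H'),M^1(H))\cong(M^2(H'),M^2(H)).$$
The existence of such sets and such an isomorphism is a $\Sigma^1_1$ statement about the templates. So it holds in $L[T]$, where we now argue.

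The model $M^2(H')$ realizes two orthogonal non-algebraic types over $M^2(H)$. But by Lemma 5.2, every non-algebraic type over $M^1(H)$ realized in $M^1(H')$ is non-orthogonal to $p$. This contradicts (F3).

*Case 3: there are countably many types over $\emptyset$, (P1) holds, and (P2) fails.* By (F1), $T$ is superstable. Take a countable model $N$ that contains an infinite indiscernible set $J$ and is not $\omega$-saturated. Among the complete 1-types over finite subsets of $N$ that are omitted in $N$, choose $q\in S_1(B)$ of least $U$-rank. Let $r$ be the average type of $J$ over $N$, and let $M^1$ be an $r$-template.

Suppose $c\in M^1(\mathbb Q)$ realizes $q$. By Lemma 5.2, $c$ forks over $N$ with some finite $\bar a\models r^{(n)}$. So there is a finite $B'$, with $B\subseteq B'\subseteq N$, such that $U(c/B'\bar a)<U(q)$.

By (F5), some $\bar a'$ in $J$ has the same type as $\bar a$ over $B'$. Conjugating $\operatorname{tp}(c/B'\bar a)$ gives an extension of $q$ to $B'\bar a'$ of smaller rank. By the choice of $q$, this extension is realized in $N$. Then so is $q$, a contradiction.

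Hence every $M^1(X)$ omits $q$. Let $M^2$ be a template made of countable saturated models. Then $M^2(X)$ realizes every conjugate of $q$ over a finite subset, so it is not isomorphic to $M^1(X)$. ∎

### Unstable theories

Let $T$ be unstable. In $L[T]$, fix a countable Skolemization and an indiscernible sequence of tuples that is ordered by a formula $\delta$ of the original language. For each linear order $I$, this gives an Ehrenfeucht–Mostowski model $\operatorname{EM}(I)\models T$, generated by $(a_s)_{s\in I}$, in which $\delta(a_s,a_t)$ holds iff $s<t$.

The next result, and the use of symmetric gaps to prove it, are Shelah's [Sh2, 2.5–2.6].

**Proposition 5.5.** An unstable $T$ is not categorical in any uncountable aleph $\lambda$.

*Proof.* Let $I_1=(\lambda+1)\times\mathbb Q$, ordered lexicographically. Let $I_2=\sum_{\gamma\le\lambda}(\gamma+\gamma^*)$, where $\gamma^*$ is the reverse of $\gamma$. Both Ehrenfeucht–Mostowski models have size $\lambda$. Suppose $f:\operatorname{EM}(I_2)\to\operatorname{EM}(I_1)$ is an isomorphism. Code it by a set of ordinals and work in the ZFC model $L[T,f]$.

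In $I_2$, take an interval consisting of an increasing sequence $(s_\alpha)_{\alpha<\omega_1}$ followed by a decreasing sequence $(t_\alpha)_{\alpha<\omega_1}$. Put
$$\psi_\alpha(x)=\delta(a_{s_\alpha},x)\wedge\neg\delta(a_{t_\alpha},x).$$
Then $a_{s_\beta}\models\psi_\alpha$ for $\alpha<\beta$. No tuple of $\operatorname{EM}(I_2)$ satisfies uncountably many $\psi_\alpha$, since its finitely many generators lie outside $[s_\alpha,t_\alpha]$ for large $\alpha$.

Choose an uncountable $S\subseteq\omega_1$, a tuple of terms $\tau$ and a finite $F\subseteq\mathbb Q$ such that, for all $\alpha\in S$:

- $f(a_{s_\alpha})=\tau(a_{\bar u_\alpha})$ for some tuple $\bar u_\alpha$ in $I_1$;
- the parameters of $f(\psi_\alpha)$ are generated by indices in $Z=(\lambda+1)\times F$.

Take an ultrafilter on $S$ containing the final segments, and consider the limit of the order types of the $\bar u_\beta$ over $Z$. Every cut of the well-ordered set $Z$ contains infinitely many points of $I_1$. So some $\bar u$ in $I_1$ realizes this limit. Then $\tau(a_{\bar u})$ satisfies $f(\psi_\alpha)$ for every $\alpha\in S$, a contradiction. ∎

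## 6. Proof of the main theorem

Theorem 3(1) is immediate from Proposition 5.4.

*Proof of Theorem 2.* Suppose $T$ is categorical in an uncountable aleph $\lambda$. By Propositions 5.5 and 5.4, $T$ is potentially categorical.

Suppose moreover that $\bar\eta$ is an $\omega_1$-sequence of distinct reals. If $T$ is not $\omega$-stable, there is a perfect set of types over some countable model. In $L[T,\bar\eta]$, build a model of size $\lambda$ that realizes the types indexed by $\bar\eta$. By Lemma 5.3, it is not isomorphic to $M(\lambda)$ for any template. So $T$ is $\omega$-stable, and hence classically categorical.

For the converse, let $M,M'$ be models of $T$ whose universe is an arbitrary uncountable aleph $\mu$. Put $W_0=L[T,M,M']$. If $T$ is classically categorical, then $M\cong M'$ in $W_0$, by the ZFC theorem.

Now suppose that $T$ is potentially categorical and $\aleph_1\not\le2^{\aleph_0}$. The reals of $W_0$ are well-orderable, so some real $g$ enumerates them in type $\omega$. In particular, $\mu>(2^{\aleph_0})^{W_0}$. By (F5), applied in $W_0$, both models contain infinite indiscernible sets. In $W_0$ they realize at most $2^{\aleph_0}$ strong types over each finite set.

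Pass to the ZFC model $W=L[T,M,M',g]$. There $T$ is potentially categorical, so both models are $\omega$-saturated. Equality of strong types is absolute, so in $W$ they realize only countably many strong types over each finite set. Also $\mu$ is an uncountable cardinal of $W$. By Theorem 4.1, $M\cong M'$ in $W$, and hence in $V$. ∎

The proof also gives a theorem of ZFC, which explains the terminology.

**Corollary 6.1 (ZFC).** Let $\lambda>2^{\aleph_0}$. Then $T$ is potentially categorical iff any two models of $T$ of size $\lambda$ become isomorphic after forcing with $\operatorname{Col}(\omega,2^{\aleph_0})$.

*Proof.* For the forward direction, repeat the last argument with the ground model as $W_0$ and the extension as $W$. For the converse, the pairs of models in Propositions 5.4 and 5.5 lie in $L[T]$, and those propositions apply in the extension. ∎

## 7. The continuum and Borel models

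A *Borel model* has a Borel subset of a Polish space as its universe, and Borel relations and functions.

*Proof of Theorem 3(2) and 3(3).* In ZFC, uncountable Borel sets have size $2^{\aleph_0}$, so one direction of (3) is Morley's theorem. For the rest, suppose that $T$ is not classically categorical. We construct, in ZF, two non-isomorphic models of power $2^{\aleph_0}$, and note that in ZFC they are Borel.

*Case 1: $T$ is $\omega$-stable.* Then $T$ is not unidimensional, and Proposition 5.4 applies with $X=\mathbb R$. The models are Borel, since their relations depend only on integer coordinates and on the order pattern of the supports.

*Case 2: $T$ is stable but not $\omega$-stable.* In $L[T]$, take a countable model $N$ with a perfect family $(q_\eta)_{\eta\in2^\omega}$ of distinct non-algebraic types over it. We define the types $r_u$ of an independent system indexed by the finite subsets of $2^\omega$.

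- Let $M_\emptyset=N$.
- Let $M_{\{\eta\}}$ be the model produced by a fixed Henkin construction over $N$ and a realization of $q_\eta$.
- For $|u|\ge2$, Lemma 5.1, applied in $L[T,u]$, determines the type of $A_u$ from the earlier $r_v$. Let $M_u$ be the model produced by the Henkin construction over $A_u$.

No choices are made. Each step is Borel in the given types: the Henkin construction is arithmetical, and the type of $A_u$ is the unique solution of a Borel condition.

As in Section 5, the pairs $(u,i)$ form a Borel model of power $2^{\aleph_0}$. It realizes every $q_\eta$. By Lemma 5.3, it is not isomorphic to $M(\mathbb R)$ for any template.

*Case 3: $T$ is unstable.* Order $P=\mathbb R^\omega$ lexicographically. We compare $\operatorname{EM}(P)$ with $\operatorname{EM}(\mathbb R)$.

By the canonical Ramsey theorem [ER] and indiscernibility, each term $\tau$ has a set $e$ of coordinates such that, for increasing tuples, $\tau(a_{\bar u})=\tau(a_{\bar v})$ iff $\bar u{\restriction}e=\bar v{\restriction}e$. Code each element by $(\tau,\bar u{\restriction}e)$, with $\tau$ least. Both orders are dense without endpoints, so relations between codes depend only on the terms and the order pattern. Thus both models are Borel and have power $2^{\aleph_0}$.

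Suppose $f:\operatorname{EM}(P)\to\operatorname{EM}(\mathbb R)$ is an isomorphism. Write $f(a_s)=\tau_s(a_{u_s})$, where $\tau_s$ is a tuple of terms and $u_s$ is an increasing tuple of reals. This needs no choice: use the codes, and fill the remaining coordinates with the first rationals that fit. We have:

$(*)$ Among $s,t$ with $\tau_s=\tau_t=\tau$, whether $s<t$ depends only on the order pattern of $(u_s,u_t)$.

Code $s\mapsto(\tau_s,u_s)$ as a function $G:\omega^\omega\to\omega^\omega$. The inner model constructed from $T$ and the predicate $\{(x,n,G(x)(n))\}$ satisfies ZFC, is closed under $G$, and contains the restriction of $G$ to its reals. It satisfies $(*)$. So we may assume choice.

Give $P$ the product topology, with $\mathbb R$ discrete. By the Baire category theorem, there is a somewhere dense set $Y$ on which $\tau_s$ is constant and the coordinates $u_s(i)$ lie in fixed, pairwise disjoint rational intervals. Shrink $Y$, keeping it somewhere dense, so that the set $K$ of coordinates $i$ for which $u_s(i)$ is constant on $Y$ is maximal. Say that $Y$ is dense in the set of extensions of the finite sequence $\nu$.

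For each $\xi\in\mathbb R$, pick $s_\xi\in Y$ extending $\nu^\frown\xi$. For $i\notin K$, the set $\{t\in Y:u_t(i)=u_{s_\xi}(i)\}$ is nowhere dense, by maximality. So we can pick $t_\xi\in Y$ extending $\nu^\frown\xi$ with $u_{t_\xi}(i)\ne u_{s_\xi}(i)$ for all $i\notin K$. For each such $i$, record which of the two values is smaller, and a rational strictly between them.

There are only countably many records, so some $\xi<\xi'$ have the same one. Then $(u_{s_\xi},u_{t_{\xi'}})$ and $(u_{s_{\xi'}},u_{t_\xi})$ have the same order pattern. But $s_\xi<t_{\xi'}$ and $s_{\xi'}>t_\xi$. This contradicts $(*)$. ∎

The converse of Theorem 3(2) is not provable in ZF. If $\mathbb R$ has no Hamel basis, then $\mathbb R$ and the free $\mathbb Q$-vector space on $\mathbb R$ are non-isomorphic vector spaces of power $2^{\aleph_0}$.
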